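\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}

\title{Richardson Varieties Are Log Fano: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Schwede proved that every Richardson variety $X^v_w$ of a symmetrizable Kac-Moody group carries an explicit $\bQ$-divisor $\Delta$ making it a Kawamata log terminal, and indeed log Fano, pair. We give a short proof, the same in finite and in infinite type. We write down a volume form on the open stratum of $X^v_w$ and show that, near the torus fixed point $u$, it is the product of the forms of $X^v_u$ and $X^u_w$. This reduces both the formula for the canonical divisor and the bound on discrepancies to the case of $dt/t$ on $\bP^1$. No resolution of singularities, duality theory or Frobenius splitting is needed.
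\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetrizable Kac-Moody group $G$ over an algebraically closed field of characteristic zero. Write $B$ and $B^-$ for its standard opposite Borel subgroups, $T$ for their intersection and $W$ for the Weyl group. Two elements $v\le w$ of $W$ determine the \emph{Richardson variety}
\[
X^v_w:=X^v\cap X_w\subset G/B,\qquad\text{where}\quad X^v:=\overline{B^-vB/B},\quad X_w:=\overline{BwB/B},
\]
which we give its reduced structure. The purpose of this note is to give a simpler proof of the following result of S.~Kumar and K.~Schwede \cite{KuS}.

\begin{mainthm}[Theorem \ref{main}]
Every Richardson variety $X^v_w$ carries an effective $\bQ$-divisor $\Delta$ for which $(X^v_w,\Delta)$ is Kawamata log terminal (KLT) and $-K_{X^v_w}-\Delta$ is ample. In other words, $(X^v_w,\Delta)$ is log Fano.
\end{mainthm}

The divisor $\Delta$ is the explicit one of \cite{KuS}, and is recalled in Section \ref{statement}. As in that paper, a vanishing theorem follows.

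\begin{maincor}[Corollary \ref{vanishing}]
The line bundle $\cL(\lambda)$ of a dominant integral weight $\lambda$ has no higher cohomology on $X^v_w$.
\end{maincor}

The case of Schubert varieties is due to D.~Anderson and A.~Stapledon \cite{AS}. The general theorem has been applied to positivity in equivariant $K$-theory \cite{Ku17} and to Picard groups \cite{AP}. Its proof in \cite{KuS} has two parts. The first is the formula $K_{X^v_w}=-\partial X^v_w$. It is obtained from the Cohen-Macaulay property, the dualizing sheaves of $X_w$ and $X^v$ (the latter computed by M.~Kashiwara), and a Tor vanishing theorem, with details in \cite{Ku17}. The second part bounds the discrepancies. For finite dimensional $G$ this is done on M.~Brion's resolution of $X^v_w$, and the recent account in \cite[\S5]{EFMS} also proceeds through an explicit resolution. For general $G$ it is done by reducing modulo $p$, constructing O.~Mathieu's Frobenius splitting, and applying a theorem of N.~Hara and K.-I.~Watanabe \cite{HW}.

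Here both parts are replaced by one identity. We define a volume form $\omega^v_w$ on the open stratum of $X^v_w$. For $v\le u\le w$, a neighborhood of $uB$ in $X^v_w$ is an open subset of $X^v_u\times X^u_w$ (Section \ref{charts}), and we show in Section \ref{forms} that on this neighborhood
\[
\omega^v_w=\omega^v_u\boxtimes\omega^u_w .
\]
The reason is that an invertible function on an affine space is constant. By induction, $\omega^v_w$ has a simple pole along each boundary divisor and is a constant multiple of some $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$. The first property is the formula for $K_{X^v_w}$. The second bounds the discrepancies, because such a form has at most simple poles on every birational model. Besides the basic structure of the flag variety, we quote only the normality of $X_w$ and of $X^v$. These two older results are also inputs to the proof in \cite{KuS}, through \cite[Proposition 6.6]{Ku17}.

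Several of the ingredients are known. The product decomposition comes from Kazhdan and Lusztig \cite[Lemma A.4]{KL}. The version we need, and the deduction of normality from it, are due to Knutson, Woo and Yong \cite{KWY}, and Bao and He \cite{BH} use it for inductive arguments in Kac-Moody flag varieties. In finite type, the form $\omega^v_w$ is, up to a scalar, the canonical form studied by Lam \cite{Lam}, where its existence is deduced from the formula for the canonical divisor in \cite{KLS}. The bound on the poles of the volume form of a torus is standard in log Calabi-Yau geometry (cf.\ \cite[\S1]{GHK}), and the passage from $\partial X^v_w$ to $\Delta$ is that of \cite{KuS}. Our contribution is the direct proof of the displayed identity, and the observation that the whole theorem follows from it.

\section{Preliminaries and definitions}\label{prelim}

Our terminology is that of \cite{KM}. Let $Y$ be a normal irreducible variety of dimension $d$, let $\omega$ be a nonzero rational $d$-form on $Y$, and take $K_Y=\dv\omega$. A \emph{divisor over} $Y$ is a prime divisor $E$ on a normal variety $\tilde Y$ with a proper birational morphism $\pi:\tilde Y\to Y$. If $\Delta$ is a $\bQ$-divisor with $K_Y+\Delta$ $\bQ$-Cartier, the \emph{discrepancy} of $E$ is
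\begin{equation}\label{disc}
a(E,\Delta):=\ord_E(\pi^*\omega)-\ord_E\pi^*(K_Y+\Delta).
\end{equation}
It does not depend on the choice of $\omega$.

\begin{definition}
Suppose that $\Delta$ is effective and $K_Y+\Delta$ is $\bQ$-Cartier. The pair $(Y,\Delta)$ is \emph{KLT} if $a(E,\Delta)>-1$ for every divisor $E$ over $Y$, and \emph{log canonical} if $a(E,\Delta)\ge-1$ for every such $E$. A KLT pair with $Y$ projective and $-K_Y-\Delta$ ample is \emph{log Fano}.
\end{definition}

We call $\omega$ a \emph{dlog form} if $\omega=c\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$ for a constant $c$ and nonzero rational functions $t_1,\dots,t_d$ on $Y$.

\begin{lemma}\label{criterion}
Let $D=\sum D_i$ be a reduced divisor on $Y$ with smooth complement, and suppose that $\dv\omega=-D$ for a dlog form $\omega$. Then $(Y,D)$ is log canonical. If $H=\sum b_iD_i$ is a Cartier divisor and $0<b_i<N$ for all $i$, then $(Y,D-\frac1NH)$ is KLT.
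\end{lemma}

\begin{proof}
Let $E$ be a divisor over $Y$, with local equation $z$ at its generic point. There we can write $t_j=\varepsilon_jz^{m_j}$ with $\varepsilon_j$ a unit, so that $dt_j/t_j=d\varepsilon_j/\varepsilon_j+m_j\,dz/z$. Since $dz\wedge dz=0$, we get $a(E,D)=\ord_E(\pi^*\omega)\ge-1$. Next, by \eqref{disc},
\[
a\bigl(E,D-\tfrac1NH\bigr)=\ord_E(\pi^*\omega)+\tfrac1N\ord_E(\pi^*H).
\]
If $\pi(E)\subset D$, this is at least $-1+\frac1N$. Otherwise the generic point of $E$ maps to the smooth variety $Y\setminus D$, where $\omega$ is regular, and both terms are nonnegative.
\end{proof}

A \emph{volume form} on a smooth variety is a nowhere vanishing regular form of top degree. For forms $\alpha$ on $Y_1$ and $\beta$ on $Y_2$, we write $\alpha\boxtimes\beta$ for the wedge product of their pullbacks to $Y_1\times Y_2$. An \emph{affine space} is the spectrum $\bA$ of a polynomial ring, possibly in infinitely many variables. A polynomial ring over a domain has the same units as that domain. Hence, for any integral scheme $Y$,
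\begin{equation}\label{units}
\text{every invertible function on $\bA\times Y$ is pulled back from $Y$.}
\end{equation}

\section{The main result and a consequence}\label{statement}

\subsection*{Notation}
Our general reference is \cite[Chapters 6 and 7]{Ku02}. The flag variety $X=G/B$ is unchanged if $G$ is replaced by the minimal Kac-Moody group, and we make this choice. For $u\in W$, let $\dot u\in G$ be a representative and $p_u:=\dot uB$ the corresponding $T$-fixed point. Set
\[
C_w:=Bp_w,\qquad C^v:=B^-p_v,\qquad C^v_w:=C^v\cap C_w,\qquad \partial X^v_w:=X^v_w\setminus C^v_w .
\]
Let $\cL(\lambda)$ be the line bundle on $X$ attached to the character $e^{-\lambda}$ of $B$. If $\lambda$ is dominant and regular, it is ample on every $X_w$. Fix an integral weight $\rho$ taking the value $1$ on each simple coroot.

Let $v\le w$, and let $X_i$ be the irreducible components of $\partial X^v_w$. We show in Corollary \ref{basic} that $X^v_w$ is normal and irreducible, that the $X_i$ are divisors, and that there is a Cartier divisor $H$ with
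\begin{equation}\label{H}
H=\sum_ib_iX_i,\qquad b_i\ge1,\qquad \cO_{X^v_w}(H)\simeq\cL(2\rho)_{|X^v_w}.
\end{equation}
Given any such $H$ and any positive integer $N$ exceeding all the $b_i$, put
\[
\Delta:=\sum_i\Bigl(1-\frac{b_i}{N}\Bigr)X_i=\partial X^v_w-\frac1NH .
\]

\begin{theorem}\label{main}
Let $v\le w$ in $W$.
\begin{itemize}
\item[(a)] The divisor $-\partial X^v_w$ is a canonical divisor, and $(X^v_w,\partial X^v_w)$ is log canonical.
\item[(b)] The pair $(X^v_w,\Delta)$ is KLT, and $\cO_{X^v_w}\bigl(-N(K_{X^v_w}+\Delta)\bigr)\simeq\cL(2\rho)_{|X^v_w}$. In particular, $(X^v_w,\Delta)$ is log Fano.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{charts} and \ref{forms}. All the objects in the statement are defined over $\overline{\bQ}$, and the assertions are unaffected by an extension of algebraically closed fields. We therefore work over $\bC$ from now on. We first record the application made in \cite{KuS}, with the same deduction.

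\begin{corollary}\label{vanishing}
If $\lambda$ is a dominant integral weight, then $H^i(X^v_w,\cL(\lambda)_{|X^v_w})=0$ for $i>0$.
\end{corollary}

\begin{proof}
The Kawamata-Viehweg theorem \cite[Theorem 2.70]{KM} says that a Cartier divisor $L$ on a projective KLT pair $(Y,\Delta)$ has no higher cohomology if $L-K_Y-\Delta$ is nef and big. Take $Y=X^v_w$ and let $L$ represent $\cL(\lambda)$. Then $N(L-K_Y-\Delta)$ represents the ample bundle $\cL(N\lambda+2\rho)$.
\end{proof}

\section{Proof of Theorem \ref{main}: Product charts}\label{charts}

We embed $X$ in Kashiwara's thick flag variety $\bar X$, a scheme which equals $X$ when $G$ is finite dimensional. It is acted on by $G$ and by the completion $U^-$ of the unipotent part of $B^-$, and it contains each $X_w$ as a closed subscheme. From here on, $C^v$ denotes the orbit $U^-p_v\subset\bar X$ and $X^v$ its reduced closure. These meet $X$ in the sets previously so denoted, so the sets $C^v_w$ and $X^v_w$ do not change. Intersections are taken scheme-theoretically; Corollary \ref{basic} shows that $C^v_w$ and $X^v_w$ are then reduced.

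We use the following standard description of the cells (see \cite[\S4]{Ka}, \cite[\S2]{KaS} and \cite[\S\S6.1 and 7.1]{Ku02}).
\begin{itemize}
\item[(F1)] We have $\bar X=\bigsqcup_uC^u$, $X^v=\bigsqcup_{u\ge v}C^u$ and $X_w=\bigsqcup_{u\le w}C_u$. Moreover, $C^v_w\ne\emptyset$ if and only if $v\le w$.
\item[(F2)] Let $G_u:=\dot uU^-\dot u^{-1}$, $U_u:=G_u\cap B$ and $U^u:=G_u\cap U^-$. Multiplication, in either order, is an isomorphism of schemes $U_u\times U^u\to G_u$. The map $g\mapsto gp_u$ identifies $G_u$ with the open subset $V_u:=\dot uC^1$ of $\bar X$, and it identifies $U_u$ with $C_u$ and $U^u$ with $C^u$.
\item[(F3)] Both $C_u$ and $C^u$ are affine spaces. The cell $C_u$ has $\ell(u)$ coordinates which vanish at $p_u$ and are $T$-eigenfunctions. Their weights are the negatives of the positive roots $\alpha$ with $u^{-1}\alpha<0$, and so add up to $u\rho-\rho$.
\end{itemize}
By (F2), the cells $C_u$ and $C^u$ are closed in $V_u$. Thus
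\begin{equation}\label{closed}
X_u\cap V_u=C_u,\qquad X^u\cap V_u=C^u .
\end{equation}

Let $V(\rho)$ be the irreducible module of highest weight $\rho$. The coordinate on its extremal weight space of weight $u\rho$ defines a section $\chi_u$ of $\cL(\rho)$ over $\bar X$, of weight $-u\rho$. Since $U^-$ lowers weights and $\rho$ is regular, $\chi_1$ vanishes nowhere on $C^1$ and identically on every other $C^u$. Translating by $\dot u$, we get
\begin{equation}\label{chi}
V_u=\{\chi_u\ne0\}.
\end{equation}

The only result on singularities that we quote is the following. It is \cite[Theorem 8.2.2]{Ku02} for $X_w$ and \cite[Proposition 3.2]{KaS} for $X^v$.

\begin{theorem}\label{normal}
For all $v,w\in W$, the integral schemes $X_w$ and $X^v$ are normal.
\end{theorem}

The next lemma is \cite[Lemma 2.1]{KWY} in the finite case; see \cite[\S3.3]{BH} for the Kac-Moody ind-variety. We include a proof.

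\begin{lemma}\label{product}
For each $u\in W$ there is a $T$-equivariant identification $V_u=C_u\times C^u$, under which a point $c\in C_u$ becomes $(c,p_u)$ and a point $c\in C^u$ becomes $(p_u,c)$, with the following property. If $P$ is $C^v$ or $X^v$, and $Q$ is $C_w$ or $X_w$, then
\[
P\cap V_u=(P\cap C_u)\times C^u,\qquad Q\cap V_u=C_u\times(Q\cap C^u).
\]
\end{lemma}

\begin{proof}
By (F2), each $g\in G_u$ factors uniquely as $g=b'a=a'b$ with $a,a'\in U_u$ and $b,b'\in U^u$. Send $gp_u$ to $(ap_u,bp_u)$. Conversely, given $(a,b)$, the equation $b'a=a'b$ reads $ab^{-1}=(b')^{-1}a'$. By (F2) again, it has a unique solution $(a',b')$, given by a morphism in $(a,b)$. So our map is an isomorphism. It is clearly equivariant, and it restricts to $C_u$ and $C^u$ as stated.

Since $P$ is $U^u$-stable, $gp_u\in P$ if and only if $ap_u\in P$. Since $Q$ is $U_u$-stable, $gp_u\in Q$ if and only if $bp_u\in Q$. This applies to points with values in any $\bC$-algebra, so the two equalities hold as schemes.
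\end{proof}

Intersecting the two equalities of the lemma and using \eqref{closed}, we obtain
\begin{equation}\label{split}
X^v_w\cap V_u=(X^v_u\cap V_u)\times(X^u_w\cap V_u),\qquad C^v_w\cap V_u=C^v_u\times C^u_w .
\end{equation}

\begin{corollary}\label{basic}
Let $v\le w$.
\begin{itemize}
\item[(a)] The scheme $C^v_w$ is smooth and irreducible, of dimension $\ell(w)-\ell(v)$.
\item[(b)] The scheme $X^v_w$ is normal and irreducible, and $C^v_w$ is a dense open subset of it.
\item[(c)] The boundary $\partial X^v_w$ is the zero set of $\chi_v\chi_w$ on $X^v_w$. Hence it has pure codimension one, and $H=\dv(\chi_v\chi_w)$ satisfies \eqref{H}. Each of its components is either $X^u_w$ with $\ell(u)=\ell(v)+1$, or $X^v_u$ with $\ell(u)=\ell(w)-1$, for some $v\le u\le w$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Lemma \ref{product}, $C_v\times C^v_w=C_w\cap V_v$, a nonempty open subset of the affine space $C_w$.

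(b) By \eqref{closed}, $C^v_w=X^v_w\cap V_v\cap V_w$ is open in $X^v_w$. By (F1), the charts $V_u$ with $v\le u\le w$ cover $X^v_w$. Fix such a $u$. By Lemma \ref{product}, multiplying $X^v\cap C_u$ and $X_w\cap C^u$ by affine spaces gives nonempty open subsets of $X^v$ and $X_w$. So both are normal and irreducible, by Theorem \ref{normal}, and hence so is their product $X^v_w\cap V_u$. This product meets $C^v_w$ in the nonempty set $C^v_u\times C^u_w$. Therefore $X^v_w$ is normal and the irreducible set $C^v_w$ is dense in it.

(c) The first assertion follows from \eqref{chi} and the equality $C^v_w=X^v_w\cap V_v\cap V_w$. By (F1), the boundary is the union of the $X^u_w$ with $v<u\le w$ and the $X^v_u$ with $v\le u<w$. These are irreducible, and (a) tells us which of them have codimension one.
\end{proof}

\section{Proof of Theorem \ref{main}: Volume forms}\label{forms}

For each $u\in W$, fix coordinates on $C_u$ as in (F3), and let $\eta_u$ be the wedge product of their differentials. It is a volume form on $C_u$ of weight $u\rho-\rho$. For $v\le w$, there is a unique volume form $\eta^v_w$ on $C^v_w$ such that
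\begin{equation}\label{eta}
\eta_w=\eta_v\boxtimes\eta^v_w\qquad\text{on}\quad C_w\cap V_v=C_v\times C^v_w .
\end{equation}
Indeed, let $\theta$ be a volume form on an open subset $Y\subset C^v_w$. The ratio $f=\eta_w/(\eta_v\boxtimes\theta)$ is invertible on $C_v\times Y$, so it is a function on $Y$ by \eqref{units}. The forms $f\theta$ do not depend on $\theta$, and they glue to give $\eta^v_w$. By uniqueness, $\eta^v_w$ has weight $w\rho-v\rho$. Thus
\[
\omega^v_w:=\frac{\chi_w}{\chi_v}\,\eta^v_w
\]
is a $T$-invariant volume form on $C^v_w$.

\begin{proposition}\label{mult}
For $v\le u\le w$, we have $\omega^v_w=\omega^v_u\boxtimes\omega^u_w$ on $C^v_w\cap V_u=C^v_u\times C^u_w$.
\end{proposition}

\begin{proof}
The function $\chi_u/\chi_v$ is invertible on
\[
S:=C^v\cap V_u=C^v_u\times C^u ,
\]
so by \eqref{units} it is the pullback of its restriction to $C^v_u$. Likewise, $\chi_w/\chi_u$ is invertible on $C_w\cap V_u=C_u\times C^u_w$, so it is the pullback of its restriction to $C^u_w$. The product of these two functions is $\chi_w/\chi_v$. It remains to prove that $\eta^v_w=\eta^v_u\boxtimes\eta^u_w$.

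By Lemma \ref{product}, the scheme $S$ has two open neighborhoods in $\bar X$ which split off the factor $C_v$:
\[
V_v=C_v\times C^v\qquad\text{and}\qquad V':=(C_u\cap V_v)\times C^u=C_v\times C^v_u\times C^u\subset V_u .
\]
Let $n=\ell(v)$. Pull the chosen coordinates of $C_v$ back to functions $x_1,\dots,x_n$ on $V_v$ and $y_1,\dots,y_n$ on $V'$. Applying \eqref{eta} to the pair $(v,w)$, and then to the pairs $(u,w)$ and $(v,u)$, we get
\begin{equation}\label{two}
\begin{aligned}
\eta_w&=dx_1\wedge\dots\wedge dx_n\wedge\eta^v_w &&\text{on}\quad C_w\cap V_v=C_v\times C^v_w,\\
\eta_w&=dy_1\wedge\dots\wedge dy_n\wedge(\eta^v_u\boxtimes\eta^u_w) &&\text{on}\quad C_w\cap V'=C_v\times C^v_u\times C^u_w .
\end{aligned}
\end{equation}

Both $(x_i)$ and $(y_i)$ generate the ideal $I$ of $S$ in $V_v\cap V'$, and both give bases of $I/I^2$. The determinant $\delta$ of the change of basis is invertible on $S=C^v_u\times C^u$, so by \eqref{units} it is independent of the second factor. On $C_u\cap V_v$ we have $x_i=y_i$, and these restrictions have independent differentials. Hence $\delta=1$ on $C^v_u\times\{p_u\}$, and therefore on all of $S$. Restricting to $C_w$, we conclude that
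\[
dx_1\wedge\dots\wedge dx_n=dy_1\wedge\dots\wedge dy_n\qquad\text{at every point } q\in S\cap C_w=C^v_w\cap V_u .
\]

Choose $n$ vectors in $T_qC_w$ on which this $n$-form takes the value $1$. Contract $\eta_w$ with them and restrict the result to $T_qC^v_w$, where all the $dx_i$ and $dy_i$ vanish. The first line of \eqref{two} gives $\eta^v_w$ at $q$, and the second gives $\eta^v_u\boxtimes\eta^u_w$ at $q$.
\end{proof}

\begin{proposition}\label{poles}
As a rational form on $X^v_w$, the form $\omega^v_w$ is a dlog form with divisor $-\partial X^v_w$.
\end{proposition}

\begin{proof}
We use induction on $d=\ell(w)-\ell(v)$, the case $d=0$ being trivial.

Let $d=1$. By Corollary \ref{basic}, $X^v_w$ is a smooth projective curve with boundary $\{p_v,p_w\}$. The torus acts nontrivially on it, since the function $\chi_w/\chi_v$ has nonzero weight. So the curve is $\bP^1$, with a coordinate $t$ which $T$ scales by a nontrivial character, and the two fixed points $p_v,p_w$ are $0$ and $\infty$. The ratio of $\omega^v_w$ to $dt/t$ is a $T$-invariant function, hence a constant.

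Let $d\ge2$. The boundary contains $p_v$, so it is nonempty. Let $D$ be any of its components. By Corollary \ref{basic}(c), $D$ is $X^u_w$ or $X^v_u$ for some $u$ with $v<u<w$. In both cases $p_u\in D$, so $D$ meets $V_u$. By \eqref{split} and Proposition \ref{mult}, $X^v_w\cap V_u$ is an open subset of $X^v_u\times X^u_w$ on which $\omega^v_w=\omega^v_u\boxtimes\omega^u_w$. By induction, this product is a dlog form with a simple pole along each component of the complement of $C^v_u\times C^u_w=C^v_w\cap V_u$. Thus $\omega^v_w$ is a dlog form with a simple pole along $D$. Since $D$ was arbitrary and $\omega^v_w$ has no zeros or poles on $C^v_w$, its divisor is $-\partial X^v_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{basic} and Proposition \ref{poles}, Lemma \ref{criterion} applies with $Y=X^v_w$, $D=\partial X^v_w$ and $\omega=\omega^v_w$. This proves (a) and shows that $(X^v_w,\Delta)$ is KLT. Finally, $-N(K_{X^v_w}+\Delta)=H$, which by \eqref{H} represents the ample line bundle $\cL(2\rho)_{|X^v_w}$.
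\end{proof}

\begin{remark}
Iterating \eqref{split} along a maximal chain from $v$ to $w$ gives an open torus $(\bC^*)^d\subset C^v_w$. In finite type, tori attached to such chains appear in work of Gorsky, Kim, Scroggin and Simental \cite[\S1.2]{GKSS}. Proposition \ref{mult} shows that the single form $\omega^v_w$ restricts to an invariant volume form on each of the tori obtained from \eqref{split}.
\end{remark}

\end{document}
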